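\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Lemm}[Theo]{Lemma}
\newtheorem{Rema}[Theo]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}

\title[Compact composition operators of positive characteristic]{Compact composition operators of positive characteristic on Hardy spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a Gordon--Hedenmalm symbol $\varphi(s)=c_0s+\psi(s)$ with $c_0\ge1$, we characterize when the composition operator $C_\varphi$ is compact on the Hardy space $\Hc_2$ of Dirichlet series. The criterion is Shapiro's condition on the Nevanlinna counting function at distance $\sigma$ from the boundary, tested against Dirichlet polynomials of length $e^{K/\sigma}$. The uniform version of this condition turns out not to be necessary. Moreover, compactness depends on the exponent: for every $r\ge1$ there is a symbol for which $C_\varphi$ fails to be compact on $\Hc_p$ precisely when $r/p$ is an integer. Our tools are Riesz means and the restriction of functions on $\T^\infty$ to the orbits of the Kronecker flow.
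\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\Hc_p$, $1\le p<\infty$, be the Hardy space of ordinary Dirichlet series $\sum a_nn^{-s}$. By a theorem of Gordon and Hedenmalm \cite{GH}, the bounded composition operators $C_\varphi f=f\circ\varphi$ on $\Hc_2$ have symbols
\[
\varphi(s)=c_0s+\psi(s),
\]
where $\psi$ is a Dirichlet series and $c_0$, the characteristic of $\varphi$, is a non-negative integer.

\medskip

To decide which of these operators are compact is Problem 3.3 in the list of Saksman and Seip \cite{SS}. Brevig and Perfekt \cite{BP} solved it for $c_0=0$. In this article we give a necessary and sufficient condition in the remaining case $c_0\ge1$.

\medskip

Our condition involves, besides a counting function, the $L_2$-norms of Dirichlet polynomials. A second result shows that a feature of this kind cannot be avoided. On the unit disc, compactness of a composition operator on $H_p$ does not depend on $p$. For Dirichlet series we prove that compactness on $\Hc_q$ forces compactness on $\Hc_p$ if and only if $p$ is an integer multiple of $q$. So there are composition operators which are compact on $\Hc_2$ and $\Hc_4$, but not on $\Hc_3$.

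\medskip

The method comes from the work of Defant and Schoolmann \cite{DS} on Riesz means. They restrict a function on a compact group to the orbits of a dense flow, where Riesz means become integrals against kernels on the real line, and they bring one variable estimates back to the group by invariance of the Haar measure. We use this device both for Riesz means and for the action of the symbol.

\medskip

The rest of this introduction fixes the notation and describes earlier work. The results are stated in Section \ref{results}, and their proofs fill Section \ref{proofs}.

\subsection{Hardy spaces and the Kronecker flow}
We identify $\T^\infty$ with the group of completely multiplicative functions $\chi\colon\N\to\T$, and denote its Haar measure by $m$. The Kronecker flow is given by $\beta(t)(n)=n^{-it}$, $t\in\R$. The vertical limits and the horizontal translations of $f=\sum a_nn^{-s}$ are
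\[
f_\chi(s)=\sum a_n\chi(n)n^{-s}\quad\text{and}\quad T_uf(s)=f(s+u),
\]
so that $f_{\chi\beta(t)}(s)=f_\chi(s+it)$. For a Dirichlet polynomial $f$ put $f^*(\chi)=f_\chi(0)$ and $\|f\|_p=\|f^*\|_{L_p(m)}$. The completion in this norm is $\Hc_p$, see \cite{Bayart02}. We write $\Pol_x$ for the span of all $n^{-s}$ with $\log n\le x$.

\medskip

The algebra $\Hc_\infty$ consists of the Dirichlet series which define bounded functions on $[\re>0]$. The map $f\mapsto f^*$ extends to an isometric algebra isomorphism of $\Hc_\infty$ onto $H_\infty(\T^\infty)$, see \cite{HLS}. If $f\in\Hc_\infty$, then for almost all $\chi$ the function $f_\chi$ is the Poisson integral of the restriction $t\mapsto f^*(\chi\beta(t))$ of $f^*$ to the orbit of $\chi$, see e.g. \cite[Corollary 2.6]{DS}.

\medskip

We need two facts on polynomials and bounded functions in finitely many variables. By hypercontractivity \cite{Bayart02}, every analytic polynomial $P$ of degree at most $D$ on $\T^n$ satisfies
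\begin{equation}\label{hyper}
\|P\|_t\le C(D,t)\|P\|_1,\qquad 1\le t<\infty,
\end{equation}
with a constant independent of $n$. By a theorem of Rudin \cite[Theorem 3.5.3]{Rudin}, every strictly positive continuous function on $\T^n$ equals $|b^*|$ almost everywhere for some $b\in H_\infty(\D^n)$.

\subsection{Riesz means}
For $x>0$ consider the first Riesz mean of order one,
\[
R_xf=\sum_{\log n<x}a_n\Big(1-\frac{\log n}{x}\Big)n^{-s}\in\Pol_x .
\]
On each orbit it acts through the Fej\'er kernel:
\[
(R_xf)^*(\chi)=\int_\R f^*(\chi\beta(t))\,\frac{1-\cos xt}{\pi xt^2}\,dt .
\]
Hence $R_x$ is a contraction on every $\Hc_p$. Comparing coefficients, we see that horizontal translations are averages of Riesz means:
\begin{equation}\label{abel}
T_uf=\int_0^\infty R_xf\;u^2xe^{-ux}\,dx,\qquad u>0 .
\end{equation}

\subsection{Symbols and counting functions}
From now on a \emph{symbol} is a function $\varphi(s)=c_0s+\psi(s)$ with $c_0\in\N=\{1,2,\dots\}$, where $\psi$ is a Dirichlet series which converges uniformly on $[\re>\varepsilon]$ for every $\varepsilon>0$ and satisfies $\re\psi\ge0$ on $[\re>0]$. These are exactly the symbols of positive characteristic of bounded composition operators on $\Hc_2$, see \cite{GH,QS}. For each of them $C_\varphi$ is a contraction on all $\Hc_p$ \cite{Bayart02}. With $\varphi_\chi(s)=c_0s+\psi_\chi(s)$ we have, by \cite{GH},
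\begin{equation}\label{twist}
(f\circ\varphi)_\chi=f_{\chi^{c_0}}\circ\varphi_\chi .
\end{equation}
For $\chi\in\T^\infty$ and $\re w>0$ the Nevanlinna counting function is
\[
N_\varphi(\chi,w)=\sum_{\re s>0,\ \varphi_\chi(s)=w}\re s ,
\]
where solutions are counted with multiplicity. It is lower semicontinuous by Hurwitz's theorem, and $N_\varphi(\chi,w)\le\re w/c_0$ (see Lemma \ref{counting}). Along the flow,
\begin{equation}\label{flow}
\varphi_{\chi\beta(t)}(s)=\varphi_\chi(s+it)-ic_0t,\qquad
N_\varphi(\chi\beta(t),w)=N_\varphi(\chi,w+ic_0t).
\end{equation}

\subsection{Earlier work on compactness}
On the unit disc, Shapiro \cite{Shapiro} characterized compactness by the decay of the Nevanlinna counting function, and independence of the exponent is due to Shapiro and Taylor \cite{ST}.

\medskip

For Dirichlet series and $c_0=0$, the solution in \cite{BP} replaces Shapiro's function by a mean counting function. In that case even boundedness depends on $p$; the final answer was recently obtained in \cite{Chen}. For $c_0\ge1$ the study of compactness began in \cite{Bayart03}, and approximation numbers on $\Hc_p$ are estimated in \cite{BQS}. The closest result to ours is Bayart's theorem \cite{BayartCounting} that a uniform Shapiro condition is sufficient on $\Hc_2$. If $\im\psi$ is bounded, his condition reads
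\begin{equation}\label{uniform}
\lim_{\sigma\to0}\ \sup_{\chi\in\T^\infty}\frac{N_\varphi(\chi,\sigma)}{\sigma}=0 .
\end{equation}
Necessary conditions of this type are known for special classes of symbols, see \cite{Bailleul,Kouroupis}. To our knowledge the following three questions have remained open. Which symbols give compact operators on $\Hc_2$? Is \eqref{uniform} necessary? Does compactness depend on $p$?

\section{\bf Results}\label{results}
The material is arranged as follows.
\begin{itemize}
\item Compactness on $\Hc_2$ (Section \ref{res1})
\item Dependence on the exponent (Section \ref{res2})
\item Separation of exponents on the polytorus (Section \ref{res3})
\end{itemize}

\subsection{Compactness on $\Hc_2$}\label{res1}
For a measure $0\le\mu\le m$ on $\T^\infty$ define
\[
\kappa_p(\mu,x)=\sup\Big\{\int_{\T^\infty}|P^*|^p\,d\mu\ :\ P\in\Pol_x,\ \|P\|_p\le1\Big\}.
\]
This is the largest share of its mass that a Dirichlet polynomial of length $e^x$ can place on $\mu$. Given a symbol $\varphi$ and $\sigma>0$, let $\mu_\sigma$ be the measure with
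\[
\int_{\T^\infty}g\,d\mu_\sigma=\int_{\T^\infty}g(\chi^{c_0})\,\frac{c_0N_\varphi(\chi,\sigma)}{\sigma}\,dm(\chi).
\]
Since $\chi\mapsto\chi^{c_0}$ preserves $m$, we have $0\le\mu_\sigma\le m$.

\begin{Theo}\label{criterion}
Let $\varphi$ be a symbol. Then $C_\varphi$ is compact on $\Hc_2$ if and only if for every $K>0$
\begin{equation}\label{test}
\lim_{\sigma\to0}\kappa_2(\mu_\sigma,K/\sigma)=0 .
\end{equation}
\end{Theo}

\begin{Rema}
The number $\kappa_2(\mu_\sigma,K/\sigma)$ is the largest eigenvalue of the finite matrix
\[
\Big(\int_{\T^\infty}\chi(n)\overline{\chi(l)}\,d\mu_\sigma\Big)_{n,l\le e^{K/\sigma}} .
\]
For $c_0=1$, condition \eqref{test} says that for all $K,\varepsilon>0$ Dirichlet polynomials of length $e^{K/\sigma}$ have, uniformly as $\sigma\to0$, a vanishing share of their mass on the set $\{\chi:N_\varphi(\chi,\sigma)>\varepsilon\sigma\}$. Condition \eqref{uniform} requires this set to be empty for small $\sigma$.
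\end{Rema}

\subsection{Dependence on the exponent}\label{res2}
Theorem \ref{criterion} is a testing condition, and it concerns $p=2$ only. One might hope for a geometric condition on $\varphi$ which, as on the disc, governs all exponents at once. The next result rules this out.

\begin{Theo}\label{dependence}
Let $1\le r<\infty$ and $c_0\in\N$. There is a symbol $\varphi(s)=c_0s+\psi(s)$ with $\psi\in\Hc_\infty$ such that for all $1\le p<\infty$
\[
C_\varphi\text{ is compact on }\Hc_p\quad\Longleftrightarrow\quad r/p\notin\N .
\]
\end{Theo}

As a consequence we find all implications between two exponents. The positive part of the following statement is the usual argument with powers.

\begin{Coro}\label{divisibility}
For $1\le p,q<\infty$ and $c_0\in\N$ the following are equivalent:
\begin{itemize}
\item[(1)] For every symbol $\varphi$ of characteristic $c_0$, compactness of $C_\varphi$ on $\Hc_q$ implies compactness on $\Hc_p$.
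\item[(2)] $p/q\in\N$.
\end{itemize}
\end{Coro}

We also see that the testing in Theorem \ref{criterion} cannot be replaced by a supremum.

\begin{Coro}\label{notnecessary}
For every $c_0\in\N$ there is a symbol of characteristic $c_0$ with bounded $\psi$ such that $C_\varphi$ is compact on $\Hc_2$ and \eqref{uniform} fails.
\end{Coro}

\subsection{Separation of exponents on the polytorus}\label{res3}
Behind Theorem \ref{dependence} stands the existence of sets on which a polynomial of low degree concentrates in $L_r$, while no polynomial of much larger degree concentrates there in $L_p$. The order of the quantifiers matters: $k$ is chosen before $D$.

\begin{Prop}\label{separation}
Let $r\ge1$ and $\varepsilon>0$, and let $I\subset[1,\infty)$ be a compact set with $r/p\notin\N$ for all $p\in I$. Then there is $k\in\N$ with the following property. For every $D\in\N$ there are $d\in\N$, a $k$-homogeneous polynomial $F$ on $\C^d$ with $\|F\|_{L_r(\T^d)}=1$, and a continuous function $H\colon\T^d\to\R$ with $H(\zeta z)=H(z)$ for all $\zeta\in\T$, such that
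\begin{itemize}
\item[(1)] $\int_{\{H\ge2\}}|F|^r\,dz\ge1-\varepsilon$,
\item[(2)] $\int_{\{H\ge1\}}|P|^p\,dz\le\varepsilon\int_{\T^d}|P|^p\,dz$ for all $p\in I$ and all analytic polynomials $P$ of degree at most $D$.
\end{itemize}
\end{Prop}

Let us explain where the integers come from. For large $n$ the variable $w=n^{-1/2}(z_1+\dots+z_n)$ is almost Gaussian, and polynomials of bounded degree behave like entire functions of $w$. The $p$th power of the modulus of an entire function vanishes to an order which is a multiple of $p$, so it cannot imitate $|w|^r$. Many independent copies of $w$ then amplify the discrepancy. Products of such linear forms in separate variables were used by Ortega-Cerd\`a and Seip \cite{OS} in connection with Nehari's theorem, and their Gaussian limit appears in \cite{Brevig}.

\section{\bf Proofs}\label{proofs}
We proceed in this order:
\begin{itemize}
\item Two consequences of Riesz summation (Section \ref{p1})
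\item Proof of Theorem \ref{criterion} (Section \ref{p2})
\item Proof of Theorem \ref{dependence} (Section \ref{p3})
\item Proof of Proposition \ref{separation} (Section \ref{p4})
\item Proof of the Corollaries \ref{divisibility} and \ref{notnecessary} (Section \ref{p5})
\end{itemize}
Throughout, $f=\sum a_nn^{-s}$ denotes a Dirichlet polynomial.

\subsection{Two consequences of Riesz summation}\label{p1}

\begin{Lemm}\label{riesz}
Let $1\le p<\infty$, $0\le\mu\le m$ and $u,x>0$. Then
\[
\int_{\T^\infty}|(T_uf)^*|^p\,d\mu\le\big(\kappa_p(\mu,x)+(1+ux)e^{-ux}\big)\|f\|_p^p .
\]
\end{Lemm}

\begin{proof}
By \eqref{abel} and Jensen's inequality, the left side is at most the mean of $\int|(R_yf)^*|^p\,d\mu$ with respect to the probability measure $u^2ye^{-uy}\,dy$. This integral is at most $\kappa_p(\mu,x)\|f\|_p^p$ for $y\le x$, and at most $\|f\|_p^p$ for all $y$. The interval $(x,\infty)$ has measure $(1+ux)e^{-ux}$.
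\end{proof}

Say that a Dirichlet series \emph{starts at $M$} if its coefficients vanish for $n<M$.

\begin{Lemm}\label{compact}
The operator $C_\varphi$ is compact on $\Hc_p$ if and only if
\[
\lim_{M\to\infty}\sup\big\{\|C_\varphi f\|_p:\ \|f\|_p\le1,\ f\text{ starts at }M\big\}=0 .
\]
In particular, it is compact if for every $\varepsilon>0$ there is $u>0$ such that for all $f$
\begin{equation}\label{ehrling}
\|C_\varphi f\|_p^p\le\varepsilon\|f\|_p^p+2\|T_uf\|_p^p .
\end{equation}
\end{Lemm}

\begin{proof}
We have $C_\varphi n^{-s}=n^{-c_0s}n^{-\psi}$, so $C_\varphi f$ starts at $M$ whenever $f$ does. If $f_j$ starts at $M_j\to\infty$, then $0$ is the only possible limit point of $(C_\varphi f_j)$. Thus the condition is necessary.

Conversely, with $x=\log M$ the operator $V=2R_{2x}-R_x$ has finite rank and norm at most $3$, and $f-Vf$ starts at $M$. So the condition makes $C_\varphi$ a norm limit of the operators $C_\varphi V$.

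Finally, if $f$ starts at $M$, then $R_yf=0$ for $y\le\log M$. Hence \eqref{abel} gives $\|T_uf\|_p\le(1+u\log M)M^{-u}\|f\|_p$, and the last assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}\label{p2}
Two lemmas transfer the classical tools of \cite{Shapiro} from a single orbit to the group. Related formulas can be found in \cite{Andersson,BayartCounting,BQS}.

\begin{Lemm}\label{counting}
Let $\chi\in\T^\infty$. Then $N_\varphi(\chi,w)\le\re w/c_0$. If $B$ is a disc with centre $w_0$ and closure in $[\re>0]$, then $N_\varphi(\chi,w_0)$ is at most the mean of $N_\varphi(\chi,\cdot)$ over $B$.
\end{Lemm}

\begin{Lemm}\label{formula}
Let $p\ge2$, $U_f(\chi,w)=p^2|f_\chi(w)|^{p-2}|f_\chi'(w)|^2$ and $u\ge0$. Then
\begin{align}
\|T_uf\|_p^p&=|a_1|^p+\int_u^\infty\int_{\T^\infty}U_f(\chi,\sigma)\,dm(\chi)\,(\sigma-u)\,d\sigma,\label{LP}\\
\|C_\varphi f\|_p^p&=|a_1|^p+\int_0^\infty\int_{\T^\infty}U_f(\chi,\sigma)\,d\mu_\sigma(\chi)\,\sigma\,d\sigma .\label{stanton}
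\end{align}
\end{Lemm}

Since $\mu_\sigma\le m$, and $\sigma\le2(\sigma-\sigma_0/2)$ for $\sigma\ge\sigma_0$, these identities give for every $\sigma_0>0$
\begin{equation}\label{split}
\|C_\varphi f\|_p^p\le\int_0^{\sigma_0}\int_{\T^\infty}U_f(\chi,\sigma)\,d\mu_\sigma(\chi)\,\sigma\,d\sigma+2\|T_{\sigma_0/2}f\|_p^p .
\end{equation}
We deduce the theorem first and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem \ref{criterion}]
Assume \eqref{test}, and let $\varepsilon>0$. Choose $K$ with $(1+K/2)e^{-K/2}\le\varepsilon$, and then $\sigma_0$ with $\kappa_2(\mu_\sigma,K/\sigma)\le\varepsilon$ for $\sigma\le\sigma_0$. Lemma \ref{riesz}, applied to $T_{\sigma/2}f'$ with $u=\sigma/2$ and $x=K/\sigma$, shows that
\[
\int_{\T^\infty}|f'_\chi(\sigma)|^2\,d\mu_\sigma(\chi)\le2\varepsilon\|T_{\sigma/2}f'\|_2^2,\qquad\sigma\le\sigma_0 .
\]
By \eqref{LP} we have $\int_0^\infty\|T_{\sigma/2}f'\|_2^2\,\sigma\,d\sigma\le\|f\|_2^2$. So \eqref{split} yields
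\[
\|C_\varphi f\|_2^2\le8\varepsilon\|f\|_2^2+2\|T_{\sigma_0/2}f\|_2^2,
\]
and $C_\varphi$ is compact by Lemma \ref{compact}.

Conversely, let $C_\varphi$ be compact, and fix $K>0$ and $0<\delta<1/2$. Take $0<\sigma\le1$ and $P\in\Pol_{K/\sigma}$ with $\|P\|_2\le1$. Choose an integer $M$ with $1/\sigma\le\log M\le2/\sigma$, and define $f$ by $a_1=0$ and
\[
f'(s)=\sigma^{-1}M^{-s}P(s-\sigma).
\]
Then $f$ starts at $M$, and $\|f\|_2\le e^K$. Let $B$ be the disc with centre $\sigma$ and radius $\delta\sigma$. For $w\in B$ we have $|M^{-w}|\ge e^{-3}$, and therefore
\[
|P^*(\chi)|^2\le2e^6\sigma^2|f'_\chi(w)|^2+2|P_\chi(w-\sigma)-P_\chi(0)|^2 .
\]
By Parseval's identity, $P_\chi(w-\sigma)-P_\chi(0)$ has norm at most $e^{K\delta}-1$ in $L_2(m)$. We replace $\chi$ by $\chi^{c_0}$, multiply by $c_0N_\varphi(\chi,w)/\sigma\le3/2$, integrate over $\chi$ and take the mean over $w\in B$. Lemma \ref{counting} gives
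\begin{align*}
\int_{\T^\infty}|P^*|^2\,d\mu_\sigma\le{}&\frac{2e^6}{\pi\delta^2\sigma}\int_B\int_{\T^\infty}|f'_{\chi^{c_0}}(w)|^2\,c_0N_\varphi(\chi,w)\,dm(\chi)\,dA(w)\\
&+3(e^{K\delta}-1)^2 .
\end{align*}
By \eqref{flow} the inner integral depends only on $\re w$. Hence, by \eqref{stanton}, the double integral is at most $2\delta\sigma\|C_\varphi f\|_2^2/4$, and
\[
\int_{\T^\infty}|P^*|^2\,d\mu_\sigma\le\frac{e^6}{\pi\delta}\|C_\varphi f\|_2^2+3(e^{K\delta}-1)^2 .
\]
As $\sigma\to0$, the first term tends to zero uniformly in $P$ by Lemma \ref{compact}. Letting $\delta\to0$ we obtain \eqref{test}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{counting}]
For $a>0$ put
\[
g_a(s)=\frac a2\log\Big|\frac{s+a}{s-a}\Big|=\frac a4\log\Big(1+\frac{4a\re s}{|s-a|^2}\Big),\qquad N_a(w)=\sum_{\varphi_\chi(s)=w}g_a(s).
\]
Up to the factor $a/2$, this is the classical counting function of $\varphi_\chi$ with pole at $a$. It satisfies Littlewood's inequality
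\[
N_a(w)\le\frac a2\log\Big|\frac{w+\overline{\varphi_\chi(a)}}{w-\varphi_\chi(a)}\Big|,
\]
and the sub-mean value inequality on discs which omit $\varphi_\chi(a)$, see \cite{Shapiro}. As $a\to\infty$ we have $g_a(s)\to\re s$ and $\varphi_\chi(a)=c_0a+O(1)$. So Fatou's lemma gives
\[
N_\varphi(\chi,w)\le\liminf_{a\to\infty}N_a(w)\le\re w/c_0 .
\]
Every solution of $\varphi_\chi(s)=w$ has $\re s\le\re w$, and $g_a(s)\le a^2(a-\re s)^{-2}\re s$ for $\re s<a$. Hence $N_a\le(1+o(1))N_\varphi(\chi,\cdot)$ uniformly on $B$, and the sub-mean value inequality passes to the limit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{formula}]
Let $g\in\Hc_\infty$ and $J(\sigma)=\int|g_\chi(\sigma)|^p\,dm$. The integral of $|g_\chi(\sigma+it)|^p$ does not depend on $t$, and the Laplacian of $|g_\chi|^p$ is $U_g(\chi,\cdot)$. So $J''(\sigma)=\int U_g(\chi,\sigma)\,dm$. As $J$ is bounded and convex, $J(u)=J(\infty)+\int_u^\infty(\sigma-u)J''(\sigma)\,d\sigma$. This proves \eqref{LP} for all $g\in\Hc_\infty$.

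For $g=f\circ\varphi$ we get, by \eqref{twist},
\[
\|C_\varphi f\|_p^p-|a_1|^p=\int_{\T^\infty}\int_0^\infty W(\chi,\sigma)\,d\sigma\,dm,
\]
where $W(\chi,s)=U_f(\chi^{c_0},\varphi_\chi(s))|\varphi_\chi'(s)|^2\re s$. Note that $W(\chi\beta(t),\sigma)=W(\chi,\sigma+it)$. Insert the factor
\[
1=c_0\int_\R1_{[0,1]}\big(\im\varphi_\chi(\sigma)+c_0t\big)\,dt,
\]
and for fixed $t$ replace $\chi$ by $\chi\beta(t)$. By \eqref{flow} the integral becomes
\[
c_0\int_{\T^\infty}\int_{[\re>0]}W(\chi,s)\,1_{[0,1]}(\im\varphi_\chi(s))\,dA(s)\,dm .
\]
On each orbit we make the non-univalent change of variables $\sigma+iv=\varphi_\chi(s)$ and arrive at
\[
c_0\int_0^1\int_0^\infty\int_{\T^\infty}U_f(\chi^{c_0},\sigma+iv)N_\varphi(\chi,\sigma+iv)\,dm\,d\sigma\,dv .
\]
By \eqref{flow} the inner integral is independent of $v$, and \eqref{stanton} follows.
\end{proof}

\subsection{Proof of Theorem \ref{dependence}}\label{p3}
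It suffices to treat $c_0=1$. Indeed, $f(s)\mapsto f(c_0s)$ is an isometry on each $\Hc_p$, so the symbols $\varphi(s)$ and $\varphi(c_0s)$ give compact operators for the same exponents.

If $\varphi(s)=s+\psi(s)$ with $\psi\in\Hc_\infty$, then $(C_\varphi f)^*(\chi)=f_\chi(\psi^*(\chi))$. The next lemma is a local form of Littlewood's subordination principle, again proved orbit by orbit.

\begin{Lemm}\label{local}
Let $\varphi(s)=s+\psi(s)$ be a symbol with $\|\psi\|_\infty\le2$, and let $1\le p<\infty$, $\sigma>0$ and $A\ge4$. Let $\Omega,E\subset\T^\infty$ be measurable sets such that $\re\psi^*\ge\sigma$ on $\Omega$, and $\chi\beta(t)\in E$ whenever $\chi\in\Omega$ and $|t|\le A$. Then
\[
\int_\Omega|(C_\varphi f)^*|^p\,dm\le2\int_E|(T_{\sigma/2}f)^*|^p\,dm+\frac8A\|f\|_p^p .
\]
For $E=\T^\infty$ the last term may be omitted.
\end{Lemm}

\begin{proof}
Put $g=|(T_{\sigma/2}f)^*|^p$. On $[\re>\sigma/2]$ the bounded subharmonic function $|f_\chi|^p$ is dominated by the Poisson integral of $t\mapsto g(\chi\beta(t))$. The Poisson kernels of the half-plane satisfy $P_{u'}\le2P_u$ for $u/2\le u'\le u$. Hence for $\chi\in\Omega$
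\[
|f_\chi(\psi^*(\chi))|^p\le\frac2\pi\int_\R g(\chi\beta(t))\re\frac1{\psi^*(\chi)-it}\,dt .
\]
Integrate over $\Omega$, and substitute $\chi\to\chi\beta(-t)$ and then $t\to-t$. This gives $\int_\Omega|(C_\varphi f)^*|^p\,dm\le2\int g\omega\,dm$, where
\[
\omega(\chi)=\frac1\pi\int_\R1_\Omega(\chi\beta(t))\re\frac1{it+\psi^*(\chi\beta(t))}\,dt .
\]
For almost all $\chi$, the denominator is the boundary function of $\varphi_\chi$. The positive harmonic function $\re(1/\varphi_\chi)$ dominates the Poisson integral of its boundary values. Evaluating at $x>0$, multiplying by $x$ and letting $x\to\infty$, we find
\[
\omega(\chi)\le\lim_{x\to\infty}x\re\frac1{\varphi_\chi(x)}=1 .
\]
If $\chi\notin E$, only $|t|>A$ contributes to $\omega(\chi)$. There the integrand is at most $2(|t|-2)^{-2}$, so $\omega(\chi)\le4/A$. Since $\int g\,dm\le\|f\|_p^p$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dependence}]
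\emph{Step 1: the building blocks.} For $j\ge1$ let $\varepsilon_j=2^{-j-3}$, so that $\sum\varepsilon_j=1/8$. Let $I_1\subset I_2\subset\dots$ be non-empty compact sets with union $\{p\ge1:r/p\notin\N\}$.

Let $\Theta_j$ be a conformal map of $\D$ onto the half-disc $\D\cap[\re>0]$, extended continuously to $\overline\D$. After composing with an automorphism of $\D$, we may assume that $\re\Theta_j=0$ on an arc of $\T$ of normalized length at least $1-\varepsilon_j$. Put $\theta_j=\min_{|w|\le1/2}\re\Theta_j(w)>0$.

Let $k_j$ be given by Proposition \ref{separation} for $I_j$ and $\varepsilon_j$. Choose $D_j$ so large that
\begin{equation}\label{Dj}
(1+L_j)e^{-L_j}\le\varepsilon_j,\qquad\text{where }L_j=\frac{\theta_{j+1}D_j}{2k_j},
\end{equation}
and let $d_j$, $F_j$, $H_j$ be the corresponding data from the proposition. By Rudin's theorem there is $b_j\in H_\infty(\D^{d_j})$ with $\|b_j\|_\infty\le1$ such that, almost everywhere,
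\[
|b_j^*|=\tfrac12\ \text{ on }\{H_j\le\tfrac32\}\qquad\text{and}\qquad|b_j^*|=1\ \text{ on }\{H_j\ge2\}.
\]

\emph{Step 2: the symbol.} Put $\Lambda_0=1$. Inductively we choose a number $Q_j$, larger than all primes used before, with
\[
\Lambda_j:=k_j\log Q_j\ge2\Lambda_{j-1},
\]
and distinct primes $q_{j,0},\dots,q_{j,d_j}\ge Q_j$. We regard $F_j$ and $b_j$ as Dirichlet series through $z_i=q_{j,i}^{-s}$, and $H_j$ as a function on $\T^\infty$ through $z_i=\chi(q_{j,i})$, $1\le i\le d_j$.

By the prime number theorem all ratios $q_{j,i}/Q_j$ can be taken as close to $1$ as we wish. Recall that $H_j$ is continuous and rotation invariant, and that $F_j$ is $k_j$-homogeneous. So we can arrange that for all $\chi$
\begin{align}
|H_j(\chi\beta(t))-H_j(\chi)|&\le\tfrac12&&\text{for }|t|\le4/\varepsilon_j,\label{slowH}\\
|e^{\Lambda_jw}(F_j)_\chi(w)-F_j^*(\chi)|&\le\varepsilon_j^2&&\text{for }|w|\le2 .\label{slowF}
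\end{align}
Now define
\[
\psi_j(s)=\Lambda_{j-1}^{-1}\,\Theta_j\big(q_{j,0}^{-s}\,b_j(s)\big),\qquad\psi=\sum_{j\ge1}\psi_j,\qquad\varphi(s)=s+\psi(s).
\]
Each $\psi_j$ lies in $\Hc_\infty$, has non-negative real part, and satisfies $\|\psi_j\|_\infty\le1/\Lambda_{j-1}$. Thus $\varphi$ is a symbol, and $\|\psi\|_\infty\le2$.

\medskip

\emph{Step 3: compactness.} Let $r/p\notin\N$, and take $J$ with $p\in I_J$. Put $\sigma_j=\theta_j/\Lambda_{j-1}$ and $E_j=\{H_j\ge1\}$. Almost everywhere on $\{H_j\le3/2\}$ we have $\re\psi^*\ge\re\psi_j^*\ge\sigma_j$. So, after removing a null set,
\[
\Omega_j:=\{\sigma_{j+1}\le\re\psi^*<\sigma_j\}\subset\{H_j>\tfrac32\}.
\]
Similarly, $\{\re\psi^*=0\}$ is essentially contained in every $E_j$. It is a null set, because Proposition \ref{separation}, (2) with $P=1$ gives $m(E_j)\le\varepsilon_j$. As $\sigma_j\to0$, the sets $\{\re\psi^*\ge\sigma_J\}$ and $\Omega_j$, $j\ge J$, cover almost all of $\T^\infty$.

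Let $j\ge J$ and $x_j=D_j\log Q_j$. If we freeze all other variables, an element of $\Pol_{x_j}$ becomes a polynomial of degree at most $D_j$ in $\chi(q_{j,1}),\dots,\chi(q_{j,d_j})$. Hence Proposition \ref{separation}, (2) and Fubini's theorem show that
\[
\kappa_p(1_{E_j}m,x_j)\le\varepsilon_j .
\]
Moreover, $x_j\sigma_{j+1}/2=L_j$. So Lemma \ref{riesz} and \eqref{Dj} give
\[
\int_{E_j}|(T_{\sigma_{j+1}/2}f)^*|^p\,dm\le2\varepsilon_j\|f\|_p^p .
\]
By \eqref{slowH}, Lemma \ref{local} applies to $\Omega_j$ and $E_j$ with $\sigma=\sigma_{j+1}$ and $A=4/\varepsilon_j$. It yields $\int_{\Omega_j}|(C_\varphi f)^*|^p\,dm\le6\varepsilon_j\|f\|_p^p$. On $\{\re\psi^*\ge\sigma_J\}$ we use the same lemma with $E=\T^\infty$. Altogether,
\[
\|C_\varphi f\|_p^p\le6\sum_{j\ge J}\varepsilon_j\,\|f\|_p^p+2\|T_{\sigma_J/2}f\|_p^p .
\]
Since $J$ may be arbitrarily large, \eqref{ehrling} holds, and $C_\varphi$ is compact on $\Hc_p$.

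\medskip

\emph{Step 4: failure of compactness.} Let $f_J=F_1\cdots F_J$. The factors depend on disjoint sets of primes, so $|f_J^*|^r\,dm$ is a probability measure. Under this measure the $j$th group of variables has density $|F_j|^r$ for $j\le J$, and $\chi(q_{j,0})$ is uniformly distributed and independent of that group.

Let $\Gamma_J$ be the set on which for all $j\le J$
\[
H_j\ge2,\qquad|F_j^*|\ge\varepsilon_j,\qquad\re\psi_j^*=0 .
\]
The first condition fails with probability at most $\varepsilon_j$ by Proposition \ref{separation}, (1). The second fails with probability at most $\varepsilon_j^r\le\varepsilon_j$. Given the first, $\chi(q_{j,0})b_j^*(\chi)$ is uniformly distributed on $\T$, so the third fails with probability at most $\varepsilon_j$. Hence $\Gamma_J$ has probability at least $5/8$.

For almost all $\chi\in\Gamma_J$ the point $w=\psi^*(\chi)$ satisfies $|w|\le2$ and
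\[
\re w\le\sum_{j>J}\Lambda_{j-1}^{-1}\le2/\Lambda_J .
\]
Since $\Lambda_1+\dots+\Lambda_J\le2\Lambda_J$, we conclude from \eqref{slowF} that
\[
|(C_\varphi f_J)^*(\chi)|\ge\prod_{j\le J}(1-\varepsilon_j)e^{-\Lambda_j\re w}|F_j^*(\chi)|\ge\tfrac78e^{-4}|f_J^*(\chi)| .
\]
So $\inf_J\|C_\varphi f_J\|_r>0$. Now let $p=r/l\ge1$ with $l\in\N$. Then $\|f_J^l\|_p=1$ and $\|C_\varphi f_J^l\|_p^p=\|C_\varphi f_J\|_r^r$, while $f_J^l$ starts at $Q_J\to\infty$. By Lemma \ref{compact}, $C_\varphi$ is not compact on $\Hc_p$.
\end{proof}

\subsection{Proof of Proposition \ref{separation}}\label{p4}
We need two lemmas. The first isolates the arithmetic condition on the exponents.

\begin{Lemm}\label{threecircles}
Let $r$ and $I$ be as in Proposition \ref{separation}. There is a rotation invariant, compactly supported real measure $\tau$ on $\C$ such that $\int|\alpha|^r\,d\tau(\alpha)>0$ and $\int|g(\alpha)|^p\,d\tau(\alpha)\le0$ for all entire functions $g$ and all $p\in I$.
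\end{Lemm}

The second says that, for polynomials of bounded degree, the Haar measure of $\T^n$ transforms almost like a Gaussian measure under small complex translations. Put $\mathbf1=(1,\dots,1)$ and
\[
G(z)=n^{-1/2}(z_1+\dots+z_n).
\]

\begin{Lemm}\label{translation}
Fix $D\in\N$, $R\ge1$ and a compactly supported continuous function $\rho$ on $\C$. As $n\to\infty$, the difference of
\[
\int_{\T^n}|P(z)|^p\rho(G(z)-\alpha)\,e^{2\re\overline\alpha G(z)-|\alpha|^2}\,dz
\]
and
\[
\int_{\T^n}|P(y+\alpha n^{-1/2}\mathbf1)|^p\rho(G(y))\,dy
\]
tends to zero, uniformly over $|\alpha|\le R$, $1\le p\le R$ and all analytic polynomials $P$ of degree at most $D$ with $\|P\|_p\le1$.
\end{Lemm}

\begin{proof}[Proof of Proposition \ref{separation}]
Let $d\gamma(w)=\pi^{-1}e^{-|w|^2}\,dA(w)$, and take $\tau$ from Lemma \ref{threecircles}. Choose a radial continuous function $\rho\ge0$, $\rho\ne0$, supported so close to $0$ that $\int|y+\alpha|^r\,d\tau(\alpha)>0$ for all $y$ in its support. The function
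\[
h(w)=\int\rho(w-\alpha)\,e^{2\re\overline\alpha w-|\alpha|^2}\,d\tau(\alpha)
\]
is real, radial, continuous and compactly supported. The substitution $w=y+\alpha$ gives
\[
\int|w|^rh(w)\,d\gamma(w)=\iint|y+\alpha|^r\,d\tau(\alpha)\,\rho(y)\,d\gamma(y)>0 .
\]
After scaling $\rho$ we may assume that the left side equals $4\int|w|^r\,d\gamma$. Fix $k\ge4\|h\|_\infty^2/\varepsilon$. This choice does not involve $D$.

Now let $D$ be given. The distribution of $G$ converges to $\gamma$ by the central limit theorem, and its moments are bounded by \eqref{hyper}. So for large $n$
\begin{equation}\label{meanF}
\int_{\T^n}|G|^rh(G)\,dz\ge3\int_{\T^n}|G|^r\,dz .
\end{equation}
For each $y$ the function $\alpha\mapsto P(y+\alpha n^{-1/2}\mathbf1)$ is entire. So the second integral in Lemma \ref{translation} has a non-positive integral against $\tau$ when $p\in I$. Hence, for large $n$, all $p\in I$ and all $P$ of degree at most $D$,
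\begin{equation}\label{meanP}
\int_{\T^n}|P|^ph(G)\,dz\le\frac12\int_{\T^n}|P|^p\,dz .
\end{equation}
Fix such an $n$, put $d=kn$, and write $z\in\T^d$ as $(z^{(1)},\dots,z^{(k)})$ with $z^{(l)}\in\T^n$. Define
\[
X_l=h(G(z^{(l)})),\qquad H=\frac1k\sum_{l=1}^kX_l,\qquad F=\prod_{l=1}^k\frac{G(z^{(l)})}{\|G\|_r}.
\]
Since $h$ is radial, $H$ is rotation invariant.

Under the probability measure $|F|^r\,dz$ the $X_l$ are independent, with means at least $3$ by \eqref{meanF}. By Chebyshev's inequality, $\{H<2\}$ has probability at most $\|h\|_\infty^2/k\le\varepsilon$. This is (1).

For (2), normalize $P$ so that $|P|^p\,dz$ is a probability measure on $\T^d$. Let $Y_l$ be the conditional expectation of $X_l$ given $z^{(1)},\dots,z^{(l-1)}$ under this measure. Apply \eqref{meanP} in the block $z^{(l)}$ with all other blocks frozen, and integrate over the later blocks. This shows that $Y_l\le1/2$. The variables $X_l-Y_l$ are orthogonal, with second moments at most $\|h\|_\infty^2$, and their average is at least $1/2$ on $\{H\ge1\}$. So this set has probability at most $4\|h\|_\infty^2/k\le\varepsilon$.
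\end{proof}

\begin{proof}[Proof of Lemma \ref{threecircles}]
By compactness, $\eta=\min_{p\in I}\operatorname{dist}(r,p\mathbb Z)>0$. Choose $0<\delta\le1/2$ with $4^p\delta^\eta\le1/4$ for all $p\in I$. Let $\tau_t$ be the normalized arc length on the circle of radius $t$ about $0$, and put
\[
\tau=\tau_1-\tfrac14\delta^{-r}\tau_\delta-\tfrac14\delta^r\tau_{1/\delta}.
\]
Then $\int|\alpha|^r\,d\tau=1/2$. Let $g=\sum g_i\alpha^i$ be entire, $p\in I$, $l=\lfloor r/p\rfloor$ and $M(t)=\|g\|_{L_p(\tau_t)}$. We use $|g_i|\le t^{-i}M(t)$ with $t=\delta$ for $i\le l$, and with $t=1/\delta$ for $i>l$. It follows that
\[
M(1)\le\sum_i|g_i|\le2\delta^{-l}M(\delta)+2\delta^{l+1}M(1/\delta).
\]
Since $lp\le r-\eta$ and $(l+1)p\ge r+\eta$, we obtain
\[
M(1)^p\le4^p\delta^\eta\big(\delta^{-r}M(\delta)^p+\delta^rM(1/\delta)^p\big),
\]
and hence $\int|g|^p\,d\tau\le0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{translation}]
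All estimates are uniform in $\alpha$, $p$ and $P$, and constants may depend on $D$, $R$ and $\rho$. We may assume that $D\ge1$. By \eqref{hyper}, $P$ is bounded in every $L_t$, $t<\infty$. Put $a=\alpha/\sqrt n$ and
\[
\Phi(y)=\Big(\frac{y_i+a}{1+\overline ay_i}\Big)_{i=1}^n,\qquad\Pi(z)=\prod_{i=1}^n\frac{1-|a|^2}{|1-\overline az_i|^2}.
\]
The map $\Phi$ carries the Haar measure of $\T^n$ to $\Pi(z)\,dz$.

Each factor of $\Pi$ has mean $1$ and differs from $1$ by $O(|a|)$. So $\int\Pi^4\,dz=(1+O(1/n))^n=O(1)$. Moreover,
\[
\log\Pi=2\re\overline\alpha G-|\alpha|^2+\re\Big(\frac{\overline\alpha^2}n\sum_{i=1}^nz_i^2\Big)+O(n^{-1/2}),
\]
and the third term tends to zero in $L_2$. Hence
\[
\rho(G-\alpha)\big(\Pi-e^{2\re\overline\alpha G-|\alpha|^2}\big)
\]
is bounded in $L_4$ and tends to zero in measure, so it tends to zero in $L_2$. By the Cauchy--Schwarz inequality, the first integral of the lemma differs by $o(1)$ from
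\begin{equation}\label{moebius}
\int_{\T^n}|P|^p\rho(G-\alpha)\,\Pi\,dz=\int_{\T^n}|P\circ\Phi|^p\rho(G\circ\Phi-\alpha)\,dy .
\end{equation}

Let $\widetilde P(y)=P(y+a\mathbf1)$. We claim that
\begin{equation}\label{claim}
\|\widetilde P\|_2\le C\|P\|_2\qquad\text{and}\qquad\|P\circ\Phi-\widetilde P\|_2\le Cn^{-1/2}\|P\|_2 .
\end{equation}
Write $P=\sum P_\nu z^\nu$ and $\partial=\sum_i\partial/\partial z_i$. The $\nu$th coefficient of $\partial P$ is $\sum_i(\nu_i+1)P_{\nu+e_i}$, and each coefficient of $P$ occurs in at most $D$ of these sums. So $\|\partial P\|_2^2\le nD^3\|P\|_2^2$. As $\widetilde P=e^{a\partial}P$, the first estimate follows.

For the second, note that
\[
\frac{y+a}{1+\overline ay}=a+y\,v(y),\qquad v(y)=\frac{1-|a|^2}{1+\overline ay},
\]
where $v$ is holomorphic near $\overline\D$ and $|v-1|=|a|$ on $\T$. Thus
\[
P\circ\Phi-\widetilde P=\sum_\nu\widetilde P_\nu\,y^\nu\Big(\prod_iv(y_i)^{\nu_i}-1\Big).
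\]
The bracket is $O(|a|)$ on $\T^n$. The $\nu$th term involves only the variables in the support of $\nu$, and it is divisible by each of them. Hence terms with different supports are orthogonal. At most $2^D$ multi-indices of degree at most $D$ have a given support, and \eqref{claim} follows.

Finally, $\widetilde P$ is bounded in every $L_t$ by \eqref{hyper} and \eqref{claim}. The same holds for $P\circ\Phi$, because $\|P\circ\Phi\|_t^t=\int|P|^t\,\Pi\,dz$. Therefore \eqref{claim} implies that $|P\circ\Phi|^p-|\widetilde P|^p\to0$ in $L_1$. Applied to $G$, it shows that $G\circ\Phi-\alpha-G\to0$ in $L_2$. Since $\rho$ is bounded and uniformly continuous, \eqref{moebius} differs by $o(1)$ from $\int|\widetilde P|^p\rho(G)\,dy$.
\end{proof}

\subsection{Proof of the Corollaries \ref{divisibility} and \ref{notnecessary}}\label{p5}

\begin{proof}[Proof of Corollary \ref{divisibility}]
Let $p=lq$ with $l\in\N$. If $f$ starts at $M$, then so does $f^l$. Moreover, $\|f^l\|_q^q=\|f\|_p^p$ and $\|C_\varphi f^l\|_q^q=\|C_\varphi f\|_p^p$. So (1) follows from Lemma \ref{compact}. If $p/q\notin\N$, the symbol from Theorem \ref{dependence} with $r=p$ gives an operator which is compact on $\Hc_q$, but not on $\Hc_p$.
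\end{proof}

\begin{proof}[Proof of Corollary \ref{notnecessary}]
Take the symbol from Theorem \ref{dependence} with $r=3$. Then $C_\varphi$ is compact on $\Hc_2$, but not on $\Hc_3$. Suppose that \eqref{uniform} holds. For every $\varepsilon>0$ there is then $\sigma_0$ with $\mu_\sigma\le\varepsilon m$ for $\sigma\le\sigma_0$. By \eqref{split} and \eqref{LP} with $p=3$,
\[
\|C_\varphi f\|_3^3\le\varepsilon\|f\|_3^3+2\|T_{\sigma_0/2}f\|_3^3 .
\]
By Lemma \ref{compact}, $C_\varphi$ is compact on $\Hc_3$, a contradiction.
\end{proof}

\end{document}
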